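\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[A virt.\@ nilpotent group with rational conjugacy growth]{A virtually nilpotent group\\ with rational conjugacy growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Virtually abelian groups have rational conjugacy growth series for every finite generating set, and it has been conjectured that no other finitely presented group has a rational conjugacy growth series.
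We construct a virtually 2-step nilpotent group whose conjugacy growth series is rational for one generating set and transcendental for another.
Thus rationality depends on the generating set, and the conjecture fails even for groups of polynomial growth.
Moreover, no algorithm decides which generating sets of this group give a rational series.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{conjugacy growth} function of a finitely generated group records how many conjugacy classes meet the ball of radius $n$ in a given word metric. Its generating function is the \emph{conjugacy growth series}.

Evetts~\cite{Evetts19} proved that this series is rational for every generating set of a virtually abelian group.
Ciobanu, Evetts and Ho conjectured that, conversely, a finitely presented group with a rational conjugacy growth series is virtually abelian (see~\cite{CEH,Evetts19}).
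Some hypothesis is needed, because of Osin's finitely generated groups with two conjugacy classes~\cite{Osin}.
The series is transcendental for every generating set of a non-elementary hyperbolic group, by Antol\'in and Ciobanu~\cite{AC}, and for the standard generators of $BS(1,k)$ with $k\geq2$, by~\cite{CEH}.

For groups of polynomial growth, the evidence comes from number theory.
Evetts~\cite{Evetts23} expressed the conjugacy growth of the Heisenberg groups through sums of greatest common divisors, and Vandeputte~\cite{Vandeputte} recently proved that the higher Heisenberg groups have transcendental conjugacy growth series for every generating set.
This contrasts with Stoll's theorem~\cite{Stoll} that rationality of their ordinary growth series depends on the generators.
To our knowledge, it has remained open whether such a dependence can occur for conjugacy growth in any group.

In this paper we show that it can, and that the conjecture is false among virtually nilpotent groups.
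We give a single virtually 2-step nilpotent group which has both rational and transcendental conjugacy growth series, and for which it is undecidable which case a given generating set falls into (Theorem~\ref{thm:main}).

Our starting point is the construction by Bishop and Elder~\cite{BE} of a virtually Heisenberg group with polynomial geodesic growth.
They combine Blach\`ere's geodesics~\cite{Blachere}, which switch between generators a bounded number of times, with a twist of finite order which makes each switch cost length.
The twist goes back to an example of Cannon (see~\cite{NS}), and Bodart~\cite{Bodart} used it to obtain intermediate geodesic growth.
We use both ingredients.
Representatives with few switches let us count the conjugacy classes of a certain nilpotent group exactly. The answer is a quasi-polynomial plus a sum of greatest common divisors.
A twist by several involutions then ensures that words reaching two particular classes of a virtually abelian factor can afford only the switches prescribed by a finite automaton.
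We program this automaton to cancel the greatest common divisors.

Two related ideas appear in work on membership problems. Shafrir~\cite{Shafrir} simulated automata by means of a virtually abelian direct factor, and K\"onig, Lohrey and Zetzsche~\cite{KLZ} encoded Diophantine equations by products of powers in Heisenberg groups.
The additional difficulty here is that every conjugacy class must be counted, and that enlarging the group to hold the automaton changes the function to be cancelled.

\section{The Nilpotent Factor}

All our generating sets are finite and symmetric, and contain the identity.
The ball of radius $n$ therefore consists of the elements represented by words of length exactly $n$.
If $X$ generates a group and $L\subseteq X^*$, we write $c(L,n)$ for the number of conjugacy classes represented by words of length $n$ in $L$.
The conjugacy growth function is $c_X(n)=c(X^*,n)$.
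We take $0\in\N$, intervals are intervals of integers, and $|\cdot|$ on vectors is the maximum norm.

A function of integer variables is a \emph{quasi-polynomial} if it is polynomial on each residue class modulo some positive integer.
For functions of $n$, we write $f\equiv g$ if $f-g$ agrees with a quasi-polynomial for all large $n$.
This relation is preserved by sums and by multiplication by polynomials.
If $f\equiv0$, then $\sum f(n)\xi^n$ is rational.
The P\'olya--Carlson theorem~\cite{Carlson} states that a power series with integer coefficients and radius of convergence $1$ either has the form $p(\xi)/(1-\xi^a)^b$ with $p$ a polynomial, or has the unit circle as a natural boundary.
So if $c_X$ is polynomially bounded and $c_X\not\equiv0$, then the conjugacy growth series has a natural boundary, and is neither algebraic nor D-finite.

A \emph{Presburger set} is a set which is first-order definable in $(\Z,+,<)$.

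\begin{lemma}\label{lem:woods}
Let $A\subseteq\N\times\Z^d$ be a Presburger set whose fibres $A_n\subseteq\Z^d$ are finite, and let $p$ be a quasi-polynomial. Then $\sum_{a\in A_n}p(n,a)\equiv0$.
\end{lemma}

\begin{proof}
For $p=1$ and $A\subseteq\N^{d+1}$ this is a theorem of Woods~\cite[Theorem~1.10]{Woods}.
Splitting $A$ by signs and residue classes reduces the general case to that of a monomial in non-negative variables.
Each factor $a_i$ of the monomial is the number of values of a new variable ranging over $[1,a_i]$, and this reduces us to $p=1$.
\end{proof}

Let $m\geq2$, and let $M$ be a positive even integer. We make $\frac12\Z\times\Z^m\times\Z^m$ into a group by
\[
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+Mxy'),
\]
and let $\cN$ be the subgroup on which $x\in\Z$.
This group is 2-step nilpotent. It is not virtually abelian, since $(x,0,0)$ and $(0,y,0)$ do not commute when $x$ and $y$ are non-zero.
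The conjugates of $(x,y,z)$ in $\cN$ are the elements
\begin{equation}\label{eq:conj}
\bigl(x,\ y,\ z+M(x'y-xy')\bigr),\qquad x'\in\Z,\ y'\in\Z^m.
\end{equation}

Fix an integer $Z\geq2M$, and let $V$ consist of the elements
\[
\bigl(\tfrac12,\ y,\ z\bigr)\quad\text{and}\quad\bigl(-\tfrac12,\ y,\ z-\tfrac M2y\bigr),\qquad |y|\leq1,\ |z|\leq Z.
\]
Those of the second kind are the inverses of those of the first.
Consider a product of elements of $V$ in which the $j$-th factor has parameters $y^{(j)},z^{(j)}$, and let $X_j$ be the $x$-coordinate of the product of the first $j$ factors.
Its $z$-coordinate is
\begin{equation}\label{eq:walk}
\sum_j z^{(j)}+M\sum_j\min(X_{j-1},X_j)\,y^{(j)}.
\end{equation}
Let $U=\{vv'\colon v,v'\in V\}$. By \eqref{eq:walk}, this subset of $\cN$ contains
\[
U_0=\{(x,y,z)\in\cN\colon |x|\leq1,\ |y|\leq2,\ |z|\leq Z\},
\]
and so it is a generating set for $\cN$.

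We first count the classes with $x\neq0$. Writing $\varphi$ for Euler's function, put
\begin{equation}\label{eq:E}
E(n)=M^m\sum_{x=1}^n x^{m-1}\sum_{d\mid x}\varphi(d)\bigl(2\lfloor 2n/d\rfloor+1\bigr)^m.
\end{equation}
It will be important that $E$ does not depend on $Z$.
Call a word over $U_0$ \emph{monotone} if the $x$-coordinates of its letters are all non-negative or all non-positive, and are not all zero.

\begin{lemma}\label{lem:gcd}
Exactly $2E(n)$ conjugacy classes with $x\neq0$ meet the ball of radius $n$ in $(\cN,U)$. Each of them is represented by a monotone word of length $n$.
\end{lemma}

\begin{proof}
Elements of the ball have $|x|\leq n$ and $|y|\leq2n$.
Given such $x\neq0$ and $y$, choose a monotone word of length $n$ with these coordinates.
As we vary the $z$-coordinates of its letters, the $z$-coordinate of the product runs through a translate of $[-Zn,Zn]^m$, which meets every coset of $Mx\Z^m$.
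By \eqref{eq:conj}, we obtain every class with the given $x$ and $y$.
The number of these classes is the index of $M(\Z y+x\Z^m)$ in $\Z^m$, namely
\[
M^m|x|^{m-1}\gcd(x,y_1,\ldots,y_m).
\]
A greatest common divisor is the sum of $\varphi(d)$ over the common divisors $d$, so summing over $x$ and $y$ gives $2E(n)$.
\end{proof}

We now turn to $x=0$. Fix $n\geq1$ and $y\in\Z^m$ with $|y|\leq2n$, and let $\Omega$ be the set of $z$ such that $(0,y,z)$ is conjugate into the ball of radius $n$.
For an integer $t$ with $|t|\leq2n$, let
\[
\eta(t)=(-2,\ldots,-2,*,2,\ldots,2)\in[-2,2]^n
\]
be the vector of this shape whose entries have sum $t$. The sum of its first $j$ entries is
\[
\pi_t(j)=\max\bigl(-2j,\ t-2(n-j)\bigr).
\]
For $s\in\Z$, let $\lambda^s\in\Z^n$ be the non-increasing vector with sum $s$ whose entries differ by at most $1$. Put
\[
h_s(t)=2Zn+\frac M2\sum_{j=1}^n(j+\lambda^s_j)\,\eta_j(t),
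\qquad
B_s=\prod_{i=1}^m\bigl[-h_s(-y_i),\ h_s(y_i)\bigr].
\]
The next lemma is our analogue of Blach\`ere's normal form. In effect it says that the closed walk $(X_j)$ need switch direction at most four times.

\begin{lemma}\label{lem:normal}
We have $\Omega=\bigcup_{s\in\Z}B_s$.
\end{lemma}

\begin{proof}
Conjugation adds a multiple of $My$ to $z$, which has the same effect on \eqref{eq:walk} as translating the walk by an integer.
So $\Omega$ is the set of values of \eqref{eq:walk}, where $X_0,\ldots,X_{2n}$ is a closed walk with steps $\pm\frac12$ based at any integer, and $\sum_jy^{(j)}=y$.

A closed walk crosses each edge an even number of times.
The numbers $\min(X_{j-1},X_j)$, in increasing order, therefore form a list $w_1,w_1,\ldots,w_n,w_n$ with $w_{j+1}-w_j\in\{0,\frac12\}$.
Conversely, every such list in $\frac12\Z$ comes from a closed walk, which we may base at an integer since each edge has an integer endpoint.
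Write $w_j=(j+\lambda_j)/2$, so that $\lambda$ is any integer vector with $\lambda_j-\lambda_{j+1}\in\{0,1\}$ for all $j$.

Once the walk is fixed, the $m$ coordinates of \eqref{eq:walk} vary independently.
The $i$-th takes the values in
\[
[-2Zn,2Zn]+M\sum_j\eta_jw_j,\qquad\text{where }\eta\in[-2,2]^n\text{ and }\sum_j\eta_j=y_i.
\]
Any two such vectors $\eta$ are connected by moves which transfer a unit from one entry to another, and a move changes $M\sum\eta_jw_j$ by at most $Mn/2$.
Hence these values form an interval.
As $w$ is non-decreasing, its upper endpoint is attained at $\eta(y_i)$ and its lower endpoint at $-\eta(-y_i)$.
In particular, $\lambda=\lambda^s$ gives the box $B_s$.

Suppose that $\lambda_1\geq\lambda_n+2$. Subtract $1$ from the last maximal entry of $\lambda$ and add $1$ to the first minimal entry.
Consecutive differences remain in $\{0,1\}$, and $\sum\lambda_j^2$ decreases.
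Since $\eta(t)$ is non-decreasing, $\sum\eta_j(t)w_j$ does not decrease for any $t$, so the new box contains the old one.
After finitely many such steps we arrive at some $\lambda^s$.
\end{proof}

This gives the conjugacy growth of $\cN$ up to a quasi-polynomial.

\begin{corollary}\label{cor:base}
We have $c_U\equiv2E$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gcd}, it suffices to show that the number of classes with $x=0$ meeting the ball is $\equiv0$.
For fixed $y$, these classes are the orbits of $\Omega$ under translation by $My$.
We have $B_{s+2n}=B_s+My$, so every orbit meets $B=\bigcup_{s=0}^{2n}B_s$.
For $0\leq s\leq2n$,
\begin{equation}\label{eq:offset}
h_s(t)-h_0(t)=\frac M2\Bigl(\pi_t\bigl(\min(s,n)\bigr)+\pi_t\bigl(\max(s-n,0)\bigr)\Bigr),
\end{equation}
and this lies between $-2Mn$ and $M\max(0,t)$.
Thus $B$ is contained in the box
\[
\widehat B=\prod_{i=1}^m\bigl[-h_0(-y_i)+M\min(0,y_i),\ h_0(y_i)+M\max(0,y_i)\bigr].
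\]
Comparing endpoints shows that $\widehat B\cap(\widehat B+My)=B_0+My=B_{2n}$.

Suppose that $y\neq0$, and count each orbit by its first point in $B$, in the direction of $y$.
If $z\in B$ is not a first point, then $z-jMy\in B$ for some $j\geq1$. By convexity $z-My\in\widehat B$, and so $z\in B_{2n}$.
Conversely, no point of $B_{2n}$ is a first point.
The number of orbits is therefore $\#B-\#B_0$. When $y=0$ it is $\#B$.
So the number of classes with $x=0$ is
\begin{equation}\label{eq:zero}
\sum_{|y|\leq2n}\#B\ -\sum_{0<|y|\leq2n}\#B_0.
\end{equation}

If $t+2n=4a+b$ with $0\leq b<4$, then
\[
\sum_j j\,\eta_j(t)=-n(n+1)+2a(2n-a+1)+b(n-a).
\]
Hence $h_0(t)$ is a quasi-polynomial in $(n,t)$, and Lemma~\ref{lem:woods} applies to the second sum in \eqref{eq:zero}.

For the first sum, let $I_i=[-h_0(-y_i)+2Mn,\ h_0(y_i)-2Mn]$.
This interval is non-empty, as $h_0(t)+h_0(-t)\geq4Zn$, and it lies in the $i$-th factor of $B_s$ whenever $0\leq s\leq2n$.
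Sort the points $z\in B$ into $3^m$ types, according to whether each $z_i$ lies below, in, or above $I_i$.
Write a coordinate above $I_i$ as $h_0(y_i)+\zeta_i$, and one below $I_i$ as $-h_0(-y_i)-\zeta_i$, so that $\zeta_i>-2Mn$.
Then $z\in B$ if and only if there is some $s\in[0,2n]$ for which all these coordinates satisfy
\[
\zeta_i\leq h_s(\pm y_i)-h_0(\pm y_i),
\]
with the sign $+$ above $I_i$ and $-$ below.
By \eqref{eq:offset}, this is a Presburger condition on $(n,y,\zeta)$.
The remaining coordinates are unrestricted within their intervals $I_i$, whose sizes are quasi-polynomials in $(n,y)$.
Lemma~\ref{lem:woods} now applies to each type.
\end{proof}

\section{The Twisted Factor}

For $k\geq1$, let $\cK=\Z^2\times D_\infty^k$.
We write its elements as $(t,u,v,f)$ with $t,u\in\Z$, $v\in\Z^k$ and $f\in\{\pm1\}^k$, and multiply them by
\[
(t,u,v,f)(t',u',v',f')=(t+t',\ u+u',\ v+fv',\ ff'),
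\]
where products of vectors are taken coordinatewise. Let $\one=(1,\ldots,1)$.
Each conjugacy class has a unique \emph{reduced} representative, in which all $v_i\geq0$, and $v_i\in\{0,1\}$ whenever $f_i=-1$.
The number of classes meeting the box
\[
\Sigma_n=\{(t,u,v,f)\colon |t|\leq n,\ |u|\leq2n,\ |v|\leq2n\}
\]
is therefore, for $n\geq1$,
\[
W(n)=(2n+1)(4n+1)(2n+3)^k.
\]
By an \emph{automaton} we mean a non-deterministic finite automaton with one initial state, each of whose transitions reads one letter.

\begin{lemma}\label{lem:twist}
Suppose that $L\subseteq U^*$ is accepted by an automaton with fewer than $2^k$ states.
Then one can construct a generating set $S$ of $\cK\times\cN$ such that, for all $n\geq1$,
\[
c_S(n)=\bigl(W(n)-2\bigr)\,c_U(n)+2\,c(L,n).
\]
\end{lemma}

\begin{proof}
Identify the states with distinct elements of $\{\pm1\}^k\setminus\{\one\}$.
We form a directed graph on the states and the extra vertex $\one$, with edges labelled by pairs in $\Z\times U$, as follows.
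\begin{itemize}
\item Each transition from $\sigma$ to $\sigma'$ reading $a$ gives an edge from $\sigma$ to $\sigma'$ labelled $(2,a)$.
\item If $\sigma'$ is accepting, that transition also gives an edge from $\sigma$ to the initial state labelled $(1,a)$.
\item The vertex $\one$ has a loop labelled $(u,a)$ for each $u\in\{-2,-1,0,2\}$ and $a\in U$.
\end{itemize}
Call an element of $\Sigma_1$ \emph{extreme} if $|t|=1$ and $|v_i|=2$ for every $i$.
Let $S$ consist of all pairs $(g,a)$ with $g\in\Sigma_1$ not extreme and $a\in U$, together with the \emph{edge letter}
\[
\bigl((1,\ u,\ 2\sigma,\ \sigma\sigma'),\ a\bigr)
\]
and its inverse, for each edge from $\sigma$ to $\sigma'$ labelled $(u,a)$.
The pairs of the first kind already form a symmetric generating set containing the identity.

A conjugacy class of $\cK\times\cN$ is the product of a class of $\cK$ with a class of $\cN$.
If it is represented by a word of length $n$, then the first factor meets $\Sigma_n$ and the second meets the ball of radius $n$ in $(\cN,U)$.
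Let $\kappa$ be the class of $(n,2n-1,2n\one,\one)$, and note that $\kappa\neq\kappa^{-1}$.
We show that $c(L,n)$ classes of $\cN$ occur with each of $\kappa^{\pm1}$, and that all $c_U(n)$ occur with every other class meeting $\Sigma_n$.

Consider a word of length $n$ whose letters have $\cK$-components $(t^{(j)},u^{(j)},v^{(j)},f^{(j)})$, and suppose that their product is $(n,2n-1,2n\sigma_0,\one)\in\kappa$.
Then $t^{(j)}=1$ and $f^{(1)}\cdots f^{(j-1)}v^{(j)}=2\sigma_0$ for every $j$.
So each letter is an edge letter, and the $j$-th edge runs from $\sigma_0f^{(1)}\cdots f^{(j-1)}$ to $\sigma_0f^{(1)}\cdots f^{(j)}$.
The edges thus form a closed path with $\sum u^{(j)}=2n-1$. Conversely, every such closed path gives a word whose $\cK$-component lies in $\kappa$.
On such a path one edge has $u=1$ and the others have $u=2$.
The words over $U$ read along these paths are therefore exactly the cyclic permutations of the words of length $n$ in $L$.
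Hence $c(L,n)$ classes occur with $\kappa$ and, by inversion, with $\kappa^{-1}$.

Call $g\in\cK$ \emph{free} if $\{g\}\times U\subseteq S$.
It remains to show that every other class meeting $\Sigma_n$ contains a product of $n$ free elements.
Inverses of free elements are free, so we may assume that its reduced representative $(t,u,v,f)$ has $t\geq0$.
All non-extreme elements of $\Sigma_1$ are free. Because of the loops at $\one$, so are all elements of
\begin{equation}\label{eq:free}
\{0,1\}\times\{-2,-1,0,2\}\times\{0,1,2\}^k\times\{\one\}.
\end{equation}
The sums of $n$ terms from $\{0,2,3,4\}$ fill $[0,4n]\setminus\{1\}$, and so the sums of $n$ terms from $\{-2,-1,0,2\}$ fill $[-2n,2n]\setminus\{2n-1\}$.

If $(t,v)=(n,2n\one)$, then $f=\one$ and $u\neq2n-1$, and our element is a product of $n$ elements of \eqref{eq:free}.
Otherwise, write $(t,v)$ as a sum of $n$ terms in $\{0,1\}\times\{0,1,2\}^k$, the last of which is not $(1,2\cdot\one)$.
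Write $u$ as a sum of $n-1$ terms in $\{-2,-1,0,2\}$ and a last term in $[-2,2]$, and assign $f$ to the last factor.
The first $n-1$ factors then lie in \eqref{eq:free}, and the last is not extreme.
\end{proof}

\section{The Virtually Nilpotent Group}

In view of Corollary~\ref{cor:base} and Lemma~\ref{lem:twist}, we seek a language whose class count contains an arithmetic function with a negative sign.
We obtain this sign from a union of two sets which are easy to count, and whose intersection records the solutions of some equations.

Consider a system of at most $r$ polynomial equations in $a_1,\ldots,a_r$, with integer coefficients and of degree at most $2$.
Suppose that every monomial of degree $2$ has coefficient in $\{0,\pm1\}$, and that every solution $a\in\N^r$ satisfies $|a|\leq2a_1$.
Let $\Pi$ be a polynomial of degree at most $\delta$ with coefficients in $\N$.
We call the function
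\[
n\longmapsto\sum_{\substack{a\in\N^r\text{ a solution}\\ a_1=n}}\Pi(a)
\]
an \emph{$(r,\delta)$-count}.
We can always increase $r$, by adding new variables and one equation saying that their sum is zero.

\begin{lemma}\label{lem:program}
For each $r$ there are positive integers $M$ and $C$, with $M$ even, such that the following holds.
Let $\nu$ be a sum of two $(r,\delta)$-counts, and let $m\geq C+\delta/3$.
Then one can construct $Z\geq2M$ and an automaton with at most $C(\delta+1)^r$ states whose language $L\subseteq U^*$ satisfies
\[
c(L,n)\equiv2E(n)-\nu(n).
\]
\end{lemma}

\begin{proof}
Put $R=10r^3$, $M=R^2$ and $P=3r^3+2$.

\emph{Rescaling the variables.}
Each $a_i\in\N$ is uniquely of the form $R\epsilon_ib_i+\rho_i$ with $0\leq\rho_i<R$, $\epsilon_i\in\{0,1\}$ and $b_i\geq1$, where $b_i=1$ if $\epsilon_i=0$.
Make this substitution for each choice of $\epsilon$ and $\rho$, and expand the weights $\Pi$.
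This writes $\nu(n)$ as a sum of at most $2(2R)^r(\delta+1)^r$ \emph{terms}
\begin{equation}\label{eq:term}
\omega\sum_b\mu(b),
\end{equation}
where $\omega$ is a positive integer and $\mu$ is a monomial of degree at most $\delta$.
Here $b$ runs over the vectors of positive integers satisfying at most $2r+1$ equations: the original ones, $b_i=1$ whenever $\epsilon_i=0$, and $R\epsilon_1b_1+\rho_1=n$.
Each has the form
\begin{equation}\label{eq:test}
M\sum_{i\leq j}q_{ij}b_ib_j+\ell(b,n)=0,
\end{equation}
with $q_{ij}\in\{0,\pm1\}$ and $\ell$ affine with integer coefficients.
When $n\geq R$, every solution has $|b|\leq2n/R$.
For now we fix one term.

\emph{Phases.}
Our words consist of $P$ non-empty subwords, called \emph{phases}, on each of which the $x$-coordinate of the letters is constant.
For each triple $\tau\in[1,r]^3$ in turn there are three consecutive phases, with $x$-coordinates $0,1,0$.
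These are followed by a phase with $x=-1$ and a final phase with $x=0$.
Let $e=(e_1,\ldots,e_P)$ be the vector of lengths of the phases. We also write $e_{\tau,1},e_{\tau,2},e_{\tau,3}$ for the three lengths belonging to $\tau$.
The word has length $n$ and total $x$-coordinate zero exactly when $e$ lies in
\[
\Delta_n=\Bigl\{e\in\Z_{\geq1}^P\colon \sum_pe_p=n,\ \ e_{P-1}=\sum_\tau e_{\tau,2}\Bigr\}.
\]
Given $e\in\Delta_n$, put $b_i=e_{(i,i,i),1}$. Call $e$ \emph{good} if $b$ satisfies the equations \eqref{eq:test} and
\begin{equation}\label{eq:copies}
(e_{\tau,1},e_{\tau,2},e_{\tau,3})=(b_i,b_j,b_l)\qquad\text{for all }\tau=(i,j,l).
\end{equation}
For $n\geq R$, the good vectors are in bijection with the solutions $b$.
Indeed, $b$ determines the first $P-1$ lengths, and their sum is at most $4r^3\cdot2n/R<n$, which leaves a positive length for the last phase.

\emph{Registers.}
We call the coordinate pair $(y_i,z_i)$ the $i$-th \emph{register}.
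A \emph{program} for a register specifies, for each phase, a finite set of values allowed in its first letter and a finite set allowed in its other letters. Values we do not specify are zero.
For a given $e$, the \emph{output} of the program is the set of values which the register can take in the product of the word.
A letter with value $(y_i,z_i)$, preceded by a word with $x$-coordinate $X$, contributes $(y_i,z_i+MXy_i)$ to this value.
Programs for all $m$ registers define a language of the form $A_1(A_1')^*\cdots A_P(A_P')^*$ for some sets of letters $A_p,A_p'$, and this is accepted with $P+1$ states.
For fixed $e\in\Delta_n$, the set of elements it represents is the Cartesian product of the outputs.
We need three kinds of program.

\begin{itemize}
\item[(a)] Allowing any value from a finite set $T$ in the first letter of the word gives the output $T$.

\item[(b)] Let $\alpha_0+\sum_p\alpha_pe_p$ be an affine function with integer coefficients.
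Give every letter of the $p$-th phase the $z$-value $\alpha_p$, and add $\alpha_0$ in the first letter of the word.
The output is the single pair $(0,\alpha_0+\sum_p\alpha_pe_p)$.
Suppose that in addition, for each $\tau=(i,j,i)$ with $i\leq j$, we use the $y$-value $-q_{ij}$ throughout the first phase of $\tau$ and $q_{ij}$ throughout the third.
The output is still a single pair, and if \eqref{eq:copies} holds it has changed by $(0,M\sum q_{ij}b_ib_j)$.

\item[(c)] Fix $\tau$ and $J\subseteq\{1,2,3\}$. For $p\in J$, allow every letter but the first in the $p$-th phase of $\tau$ a choice from $\{0,1\}$. This choice is its $y$-value if $p\in\{1,3\}$ and its $z$-value if $p=2$.
The sum $s_p$ of these choices is arbitrary in $[0,e_{\tau,p}-1]$. Put $s_p=0$ for $p\notin J$.
If $X$ is the $x$-coordinate reached before the phases of $\tau$, the resulting value is
\[
\bigl(s_1+s_3,\ \ MX(s_1+s_3)+Me_{\tau,2}s_3+s_2\bigr).
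\]
As $0\leq s_2<e_{\tau,2}$, this determines $(s_1,s_2,s_3)$. So the output has exactly $\prod_{p\in J}e_{\tau,p}$ elements.
\end{itemize}

\emph{The language of a term.}
Using (a), give the first register the output $\{(1,0)\}$, and the second the output $\{0\}\times T$, where $T$ is a set of $\omega$ integers.
We choose disjoint sets $T$ for different terms.
Using (b), let the next $P$ registers record $(0,e_1),\ldots,(0,e_P)$.

We also use (b) in at most $3r^3+2r+1$ \emph{test} registers.
There is one for the difference of the two sides of each scalar equation in \eqref{eq:copies}, and one for the left side of each equation \eqref{eq:test}, with $n$ replaced by $\sum e_p$.
For $e\in\Delta_n$, the tests all have output $(0,0)$ if and only if $e$ is good.

If $C\geq P+3r^3+2r+3$, then at least $\delta/3$ registers remain.
Factor $\mu$ into monomials of degree at most $3$, one for each remaining register, and use (c) with suitable $\tau$ and $J$.
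The product of the sizes of these outputs is then a monomial $\widetilde\mu(e)$ which equals $\mu(b)$ when $e$ is good.

Let $L_1$ be the language defined by these programs. Define $L_2$ in the same way, except that the test registers are identically zero.
For each $e\in\Delta_n$, both languages represent $\omega\widetilde\mu(e)$ elements.
The two sets of elements coincide if $e$ is good, and are disjoint otherwise.
Different vectors $e$ give disjoint sets, as $e$ is recorded.
So, for $n\geq R$, the number of elements with $x=0$ represented by words of length $n$ in $L_1\cup L_2$ is
\begin{equation}\label{eq:union}
2\omega\sum_{e\in\Delta_n}\widetilde\mu(e)\ -\ \omega\sum_b\mu(b).
\end{equation}
The first sum is $\equiv0$ by Lemma~\ref{lem:woods}, and the second is the term \eqref{eq:term}.

\emph{The whole language.}
Choose $Z\geq2M$ so large that the letters used for all the terms lie in $U_0$.
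Let $L$ consist of the monotone words and the languages $L_1\cup L_2$ of all the terms.
By Lemma~\ref{lem:gcd}, its words of length $n$ represent exactly $2E(n)$ classes with $x\neq0$.
The elements with $x=0$ which they represent all have first register $(1,0)$, so by \eqref{eq:conj} no two of them are conjugate.
Different terms give different elements, because of the second register.
Summing \eqref{eq:union} over the terms gives $c(L,n)\equiv2E(n)-\nu(n)$.

The monotone words are accepted with three states.
Taking the union of our automata, with one new initial state, we accept $L$ with at most
\[
4+4(P+1)(2R)^r(\delta+1)^r
\]
states. Thus $C=8(P+1)(2R)^r$ meets all our requirements.
\end{proof}

The function to be cancelled depends on $m$ and $k$, so we must check that these parameters can be chosen consistently.
This is possible because each register adds $2$ to the degree of its weight but can supply $3$, and because the number of available states is exponential in $k$.

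\begin{corollary}\label{cor:cancel}
For each $r\geq13$ there are $M$, $m$ and $k$ such that the group $\cG=\cK\times\cN$ has the following property.
Given any $(r,0)$-count $\theta$, one can construct a generating set $S$ of $\cG$ with $c_S\equiv-2\theta$.
\end{corollary}

\begin{proof}
Take $M$ and $C$ from Lemma~\ref{lem:program}. Choose $k$ with $2^k>C(3k+6C+4)^r$, and put
\[
m=k+3C+1,\qquad \delta=2m+k+1=3k+6C+3.
\]
Then $m=C+\delta/3$ and $C(\delta+1)^r<2^k$.

We claim that $WE$ is an $(r,\delta)$-count. Consider the following equations in thirteen variables, the first of which is $n$:
\begin{gather*}
x=dq+d,\qquad x+s_1=n,\qquad 2n=dp+\rho,\qquad \rho+s_2+1=d,\\
\alpha\beta=\gamma d+1,\qquad \alpha+s_3=d,\qquad \beta+s_4=d.
\end{gather*}
Over $\N$, the first line says that $1\leq x\leq n$, that $d\mid x$, and that $p=\lfloor2n/d\rfloor$. Its other variables are determined by $n$, $x$ and $d$.
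For given $d$, the solutions of the second line correspond to the pairs $\alpha,\beta\in[1,d]$ which are mutually inverse modulo $d$, and there are $\varphi(d)$ of these.
In a solution, every variable is at most $2n$.
By \eqref{eq:E}, the claim follows on taking the weight
\[
\Pi=M^m\,W(n)\,x^{m-1}(2p+1)^m,
\]
which has coefficients in $\N$ and degree $\delta$.

Apply Lemma~\ref{lem:program} to $\nu=WE+\theta$. This fixes $Z$, and hence $U$, without changing $\cG$, $W$ or $E$.
Now apply Lemma~\ref{lem:twist} to the resulting language. By Corollary~\ref{cor:base},
\[
c_S\equiv(W-2)\cdot2E+2\,(2E-WE-\theta)=-2\theta.\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
There is a finitely presented, virtually 2-step nilpotent group $\cG$, which is not virtually abelian, with the following properties.
\begin{enumerate}
\item For some finite symmetric generating set, the conjugacy growth series of $\cG$ is rational.
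\item For another, the series has the unit circle as a natural boundary, and so is transcendental.
\item No algorithm decides, given a finite symmetric generating set of $\cG$, whether the series is rational.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Matiyasevich}, there is a polynomial equation with a parameter $i\in\N$ whose solvability over $\N$ cannot be decided from $i$.
Move negative terms to the other side, and introduce a variable for each constant and for each intermediate sum and product.
This gives an equivalent system $\Phi_i$ of affine equations and equations of the form $\alpha=\beta\gamma$. The numbers of variables and equations do not depend on $i$.

Add new variables $n$ and $j$ with the equation $n=j^2$. For each variable $\alpha$ of $\Phi_i$, add a variable $\alpha'$ with the equation $\alpha+\alpha'=n$.
Let $\theta_i(n)$ be the number of solutions with a given value of $n$.
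Then $\theta_i$ is an $(r,0)$-count, for some $r\geq13$ independent of $i$.

Let $\cG$ be the group given by Corollary~\ref{cor:cancel} for this $r$.
It contains $\Z^{k+2}\times\cN$ with index $2^k$. Hence it is finitely presented, virtually 2-step nilpotent and not virtually abelian, and its conjugacy growth is polynomially bounded.
From $i$ we can compute a generating set $S_i$ with $c_{S_i}\equiv-2\theta_i$.

If $\Phi_i$ has no solution, then $\theta_i=0$, and the series for $S_i$ is rational.
If $\Phi_i$ has a solution, then $\theta_i$ is positive at all large squares and vanishes at every non-square.
Each residue class contains infinitely many non-squares, so $\theta_i\not\equiv0$, and the series for $S_i$ has a natural boundary.
No algorithm distinguishes these two cases, and in particular both occur.
\end{proof}

\section{Open questions and further work}

The twist is essential to our proof of Lemma~\ref{lem:twist}, where it keeps the letters of the automaton from mixing with the loops at $\one$.
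We do not see how to achieve this inside a nilpotent group, and by~\cite{Vandeputte} a higher Heisenberg group cannot serve as an example.

\begin{question}[Nilpotent groups]
Can a nilpotent group which is not virtually abelian have a rational conjugacy growth series?
\end{question}

Our parameters are very large, and we have made no attempt to reduce them.

\begin{question}[Small examples]
What is the least Hirsch length of a virtually nilpotent group, not virtually abelian, with a rational conjugacy growth series?
\end{question}

Part (2) of Theorem~\ref{thm:main} leaves room for a weaker form of the conjecture among groups of polynomial growth.

\begin{question}[All generating sets]
If a virtually nilpotent group has rational conjugacy growth series for every finite generating set, must it be virtually abelian?
\end{question}

\end{document}
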